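# Central Instantons and the Heterotic Vacua with Unbroken $\mathfrak{so}(32)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the six-dimensional F-theory vacua in which an algebra $\mathfrak{so}(N)$, $N\ge32$, sits on a section of a ruled base, as it does for the $\mathrm{Spin}(32)/\mathbb Z_2$ heterotic string on a K3 surface. There are exactly two families. The first contains every vacuum built from simple instantons and hidden obstructers. The second calls for a third type of point-like instanton, whose holonomy lies in the centre of the gauge group. It also yields $\mathfrak{so}(33)$, $\mathfrak{so}(34)$ and $\mathfrak{so}(35)$ with a single tensor multiplet, and $\mathfrak{so}(36)$ with five. No larger value of $N$ is possible. We count the tensor multiplets for every member of both families. The numbers which occur are $1,2,\dots,23$ and $29$.

## 1 Introduction

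The heterotic string on a K3 surface is one of the few settings in which one can hope to list all vacua with a given gauge symmetry, nonperturbative effects included. The natural first case is that in which the ten-dimensional gauge symmetry is left unbroken, so that all instantons are point-like.

For the $\mathrm{Spin}(32)/\mathbb Z_2$ string this problem was posed by Aspinwall [1]. His solutions are made from two objects. One is Witten's simple instanton [2]. The other is the "hidden obstructer", which sits at an orbifold point and carries an $\mathfrak{sp}(4)$ and a tensor multiplet. Aspinwall and Morrison [3] and Blum and Intriligator [4] went on to treat instantons on any ADE singularity, which raised the largest known rank from 128 to 480. Non-geometric vacua were added in [5], and local non-geometric defects were resolved in [6].

The F-theory models with unbroken $\mathfrak{so}(32)$ in these papers all have a section of order two, as in [7]. A global Tate tuning [8] forces such a section. We will see that the gauge algebra itself does not.

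We consider all F-theory vacua with $\mathfrak{so}(N)$, $N\ge32$, on a section of a ruled base. We assume nothing about the Mordell–Weil group, the way instantons collide, or the existence of a geometric heterotic dual. Let $n_T$ be the number of tensor multiplets. The results are as follows.

1. These vacua form exactly two families, given by the Weierstrass models (I) and (II) of section 3. Family (I) is the known one.
2. The general member of (II) has gauge algebra $\mathfrak{so}(32)\oplus\mathfrak{sp}(1)^{\oplus16}$ and $n_T=1$. It is not a limit of (I).
3. The values taken by $n_T$ are exactly $1,\dots,23$ and $29$. In family (II) the maximum is 13.
4. One always has $N\le36$. Among *all* F-theory vacua with $n_T\le1$, the largest orthogonal factor is $\mathfrak{so}(35)$.

For comparison, the general bound argued in [9] is $n_T\le193$. An $\mathfrak{so}(N)$ with $N-8$ vectors and no other gauge factor has $N\le30$ when $n_T=1$ [10], while local tunings on a $(-4)$-curve put no bound on $N$ [11]. We know of no earlier compact model with $N>32$ and $n_T=1$.

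The closest mathematical work concerns single K3 surfaces. Shioda found the one with an $\mathrm I^*_{14}$ fibre [12]. Schütt and Schweizer [13] proved its uniqueness and obtained the $\mathrm I^*_{13}$ family, and we borrow their shift of the coordinate $x$. What is added here is the classification of the threefolds and their physics.

The statements about Weierstrass models, gauge algebras and $n_T$ are proved. Hypermultiplets are found from the usual F-theory rules and anomaly cancellation. The heterotic interpretation rests on fibrewise duality and is not a theorem. We do not consider frozen singularities or Ramond–Ramond moduli.

In section 2 we explain why a second family should be expected, and in section 3 we derive the two families. Section 4 describes the new instanton. Section 5 counts tensors for all collisions, and section 6 treats $N>32$. The appendix proves the criterion we use for blowing up the base.

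## 2 Holonomy in the Centre

The gauge symmetry that survives compactification is the centralizer of the holonomy. The instantons of [1] preserve $\mathrm{Spin}(32)/\mathbb Z_2$ because their holonomy is trivial. Holonomy in the centre would do equally well.

Let $z$ be the nontrivial central element, which acts as $-1$ on the spinor weights. A loop around a $\mathbb C^2/\mathbb Z_2$ point has order two and may carry $z$. For this to make sense globally, the K3 orbifold must have a double cover branched only at orbifold points. The quotient of a K3 surface by a Nikulin involution is such an orbifold, with eight singular points [14].

Suppose the orbifold is elliptically fibred and the cover is nontrivial on the fibres. Each fibre then has a Wilson line $W=(1,0^{15})$. A Narain vector with gauge charge $P$ can lie in the real span of the $\mathfrak{so}(32)$ roots only if $W\cdot P$ is an integer. This excludes the spinor weights, so the root lattice $D_{16}$ is primitive.

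On the dual K3 surface, the Mordell–Weil torsion is the primitive closure of the root lattice modulo the root lattice [15]. We should therefore look for an $\mathrm I^*_{12}$ fibre with *no* torsion section.

## 3 Two Families of Weierstrass Models

Let $\Theta$ be a smooth rational surface and consider
$$y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2\not\equiv0,$$
where $f$ and $g$ are sections of $-4K$ and $-6K$. Call a point *non-minimal* if $(f,g)$ have multiplicities at least $(4,6)$ there. We blow up such a point and divide $f$ and $g$ by the fourth and sixth powers of the equation of the exceptional curve.

The model is a *vacuum* if this process stops, on a surface $\hat\Theta$, and then $n_T=h^{1,1}(\hat\Theta)-1$. We identify vacua which give the same model on $\hat\Theta$.

A curve of $\mathrm I^*_n$ fibres, $n>0$, carries $\mathfrak{so}(2n+8)$ or $\mathfrak{so}(2n+7)$. When the leading coefficients of $f$ and $g$ along the curve are constant, the larger algebra occurs exactly when the leading coefficient of $\Delta$ is a square [8, 16].

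We assume that $\Theta$ is ruled over $\mathbb P^1$ and that a section $\Sigma$ carries $\mathfrak{so}(N)$ with $N\ge32$. Thus $(f,g)$ vanish along $\Sigma$ to orders $(2,3)$, and $\Delta$ vanishes to order at least 18.

Work first on $\hat\Theta$, and let $f_2$ be the leading coefficient of $f$ along $\Sigma$. At a zero of $f_2$ we have $\operatorname{mult}f\ge3$ and $\operatorname{mult}\Delta\ge18$. The value $\operatorname{mult}f=3$ is impossible, since $g^2$ has even multiplicity and cannot cancel $f^3$. So $\operatorname{mult}f\ge4$, and then $\operatorname{mult}g\ge6$. There are no such points on $\hat\Theta$. Hence
$$0=\deg f_2=(-4K-2\Sigma)\cdot\Sigma=8+2\Sigma^2. \tag{1}$$

Now contract every fibre component that misses $\Sigma$. We arrive at the Hirzebruch surface $\mathbf F_4$, with $\Sigma$ as its negative section.

Give the coordinates of $\mathbb P^1$ weight 1, and let $u$ be a fibre coordinate of weight 4 with $\Sigma$ at $u=\infty$. Then $f$ and $g$ are polynomials of weights 24 and 36. They have degrees 6 and 9 in $u$, with constant leading coefficients. An $\mathrm I^*_n$ fibre on $\Sigma$ means that $\deg_u\Delta=18-n$, so $\deg_u\Delta\le6$.

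To leading order in $1/u$, the cubic in $x$ has a simple root and a double root. By Hensel's lemma it factors as
$$(x-x_3)(x^2-2\sigma x+\pi),$$
where the coefficients are Laurent series in $1/u$ with polynomial coefficients on $\mathbb P^1$. Shift $x$ by the polynomial part of $\sigma$ and rescale $u$, so that $\sigma=O(u^{-1})$ and $x_3=-u^3+\cdots$.

The discriminant is proportional to $(\sigma^2-\pi)(x_3^2-2\sigma x_3+\pi)^2$. Therefore $\sigma^2-\pi=O(u^{-6})$ and $\pi=O(u^{-2})$. The equation now reads
$$y^2=x^3+Ax^2+Bx+C,$$
with $A=-x_3-2\sigma$, $B=2\sigma x_3+\pi$ and $C=-\pi x_3$. These are polynomials. In the variable $u$, $A$ is a monic cubic, $\deg B\le2$ and $\deg C\le1$. Moreover
$$B^2-4AC=4x_3^2(\sigma^2-\pi)-4\sigma\pi x_3+\pi^2=O(1),$$
so *$B^2-4AC$ does not depend on $u$*.

If $C=0$, then $B$ is independent of $u$. After a shift of $u$ we have
$$y^2=x^3+(u^3+au+b)\,x^2+d\,x, \tag{I}$$
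where $a,b,d$ are forms on $\mathbb P^1$ of degrees $8,12,24$. The discriminant of the cubic is $d^2(A^2-4d)$, so $d\not\equiv0$ and $N=32$. This is the family of [3, 5, 7].

If $C\neq0$, comparing degrees in $B^2-4AC$ gives $\deg_uB=2$ and $\deg_uC=1$. Write $B=2cu^2+\cdots$. Over the function field of $\mathbb P^1$ we may then write
$$C=c^2m,\qquad B=c(2\ell m+e),$$
with $\ell,m$ monic and linear in $u$, and $e$ independent of $u$. Evaluating at $m=0$ gives $B^2-4AC=e^2c^2$, and so $A=\ell(\ell m+e)$.

Since $A$ is monic, Gauss's lemma shows that $\ell$ and $\ell m+e$ are polynomials. Hence so are $m$ and $e$. Shift $u$ so that $\ell=u$, and put $m=u+\beta$. Then
$$A=u(um+e),\qquad B=c(2um+e),\qquad C=c^2m. \tag{2}$$
The discriminant of the cubic is
$$c^2\Big[e^2u^2(um+e)^2+2c(2um+e)(um+2e)(um-e)-27c^2m^2\Big]. \tag{3}$$

The coefficient of $u^6$ in (3) is $c^2(e^2+4c)$. Thus $N\ge32$ exactly when $e^2+4c$ is a square, possibly zero. Equivalently, $e=e_1+e_2$ and $c=-e_1e_2$ for polynomials $e_1,e_2$. We obtain
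$$y^2=x^3+(e_1+e_2)\,xw+(u+\beta)\,w^2,\qquad w=ux-e_1e_2, \tag{II}$$
where $\beta,e_1,e_2$ are forms of degrees $4,8,8$ and $e_1e_2\not\equiv0$.

Both shifts were fixed uniquely. The only remaining freedom is to rescale $u$, exchange $e_1$ with $e_2$, and reparametrize $\mathbb P^1$.

Family (II) has no torsion section. Torsion injects into the component group of the $\mathrm I_n^*$ fibre, which has order four [15], so it is enough to exclude a root of the cubic. Such a root would be a polynomial in $u$ dividing $C$, hence of degree at most one. The term $Ax^2$ would then have higher degree than every other term, which is impossible.

Let $t$ be a local coordinate on $\mathbb P^1$. Call the data *minimal* if there is no point where $(a,b,d)$ vanish to orders at least $(4,6,12)$, or $(\beta,e_1,e_2)$ to orders at least $(2,4,4)$.

At such a point, the substitution $u=t^2u'$ pulls out $t^{12}$ from $f$ and $t^{18}$ from $g$. This substitution consists of two blow-ups, which remove only $t^8$ and $t^{12}$. A whole curve of non-minimal points remains, so the model is not a vacuum. Conversely, section 5 shows that minimal data need only finitely many blow-ups. We conclude:

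*The vacua with $\mathfrak{so}(N)$, $N\ge32$, on a section of a ruled base are exactly the models* (I) *and* (II) *with minimal data.*

## 4 The Central Instanton

Take a very general member of (II). We first locate the singularities of the threefold away from $\Sigma$.

The form $\beta$ enters through $\beta w^2$, so by Bertini's theorem all singular points lie on $w=0$. There $y^2=x^3$, and a singular point must have $x=y=c=0$.

The form $c$ has 16 simple zeros. Near each of them it is a local coordinate, and the quadratic part of the cubic in $(x,c)$ is
$$Ax^2+(2um+e)\,xc+mc^2.$$
This has discriminant $e^2\ne0$. We therefore have 16 lines of $\mathrm I_2$ fibres, with a transverse $A_1$ singularity at every finite $u$. They carry no matter away from $\Sigma$, and no blow-up of the base is needed.

On $\Sigma$ the leading coefficient of (3) is $e_1^2e_2^2(e_1-e_2)^2$. The zeros of $e_1e_2$ are collisions of $\mathrm I^*_{12}$ with $\mathrm I_2$, as in [1]. At the eight zeros of $e_1-e_2$, the singularity enhances from $D_{16}$ to $D_{17}$ with no vertical gauge curve. Each such point gives one vector of $\mathfrak{so}(32)$ [17].

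The K3 fibres in (II) depend on two moduli, so a very general one has Picard number 18. The Mordell–Weil group is then trivial. The threefold depends on $5+9+9-1-3=19$ parameters, and there is one universal hypermultiplet. The spectrum is

1. a gauge algebra $\mathfrak{so}(32)\oplus\mathfrak{sp}(1)^{\oplus16}$;
2. one tensor multiplet;
3. hypermultiplets $\tfrac12(\mathbf{32},\mathbf 2)$ for each $\mathfrak{sp}(1)$, eight further copies of $\mathbf{32}$, and 20 singlets.

The $\mathfrak{so}(32)$ has 24 vectors and each $\mathfrak{sp}(1)$ has 16 doublets, as the gauge anomalies require. Also
$$n_H-n_V=(768+20)-(496+48)=244=273-29n_T.$$
A section of order two survives specialization, so this vacuum is not a limit of (I).

To find the heterotic background we take the large-volume degeneration of [3], here by scaling $e_2\to0$. The equation becomes $y^2=x^2(x+A)$. The heterotic K3 surface is
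$$y^2=u(u^2+\beta u+e_1).$$
It has eight $A_1$ points, at $u=e_1=0$. Adjoining $\sqrt u$ gives a double cover which is branched at just these points and is nontrivial on the elliptic fibres. This is the background anticipated in section 2.

The eight zeros of $e_2$ are free simple instantons. They leave instanton number 16 to be shared among the eight orbifold points. Consistently, the zeros of $e_1-e_2$ approach those of $e_1$ in the limit, so each orbifold point carries two vectors in all. The moduli agree as well: 12 for the orbifold and 8 for the positions of the free instantons.

We are led to a third type of point-like instanton, which we call *central*. *It sits at a $\mathbb C^2/\mathbb Z_2$ point with holonomy $z$ and has instanton number two. It carries an $\mathfrak{sp}(1)$, hypermultiplets $\tfrac12(\mathbf{32},\mathbf2)+(\mathbf{32},\mathbf1)$, and no tensor.*

## 5 Colliding Instantons

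We now count the blow-ups over a fibre $t=0$ for arbitrary minimal data. None occurs on $\Sigma$, where $f$ has multiplicity two everywhere.

Let $E$ be a curve obtained by blowing up points over this fibre. Let $v$ denote order of vanishing along $E$, and put $k=v(dt\wedge du)$. The appendix shows that $E$ appears on $\hat\Theta$ if and only if
$$v(A)\ge2k,\qquad v(B)\ge4k,\qquad v(C)\ge6k. \tag{4}$$
Let $\tau$ be the number of such curves, so that $n_T=1+\sum\tau$, summed over fibres.

We write $(p,q)$ for the toric curve with $v(u)=p$ and $v(t)=q$. It has $k=p+q-1$. This way of listing blow-ups is also used in [6].

### 5.1 The first family

The curves with $v(A)\ge2k$ are those of the canonical resolution of $y^2=A$. One blows up each singular point of the branch curve, and adds the exceptional curve to the branch curve when the multiplicity is odd.

Put $\delta=\operatorname{ord}d$. Such a curve satisfies (4) exactly when $\delta\ge\theta$, where $\theta=4k/v(t)$. We list the curves by the Kodaira type of $y^2=A$, shifting $u$ as needed. The value $n=\infty$ is allowed.

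* **$\mathrm I_n$**, with $A\sim u^2-t^n$. The curves are $(l,1)$ for $1\le l\le n/2$, with $\theta=4l$. Type II counts as $\mathrm I_1$, and types III and IV count as $\mathrm I_2$.
* **$\mathrm I_n^*$**, with $A\sim(u-2t)(u^2-t^{n+2})$. There is $(1,1)$ with $\theta=4$, and one curve with $\theta=8$ where the simple branch meets it. For each $2\le l\le\lfloor n/2\rfloor+2$ there are two curves with $\theta=4l$. They are $(l,1)$ and $(2l-1,2)$, except that for even $n$ the last two lie where the remaining branches meet $(l-1,1)$.
* **$\mathrm{IV}^*$**, with $A\sim u^3+t^4$. The curves are $(1,1),(2,1),(3,2),(4,3)$, with $\theta=4,8,8,8$.
* **$\mathrm{III}^*$**, with $A\sim u^3+t^3u$. To these four add $(5,3)$, one curve over a point of $(3,2)$, and $(3,1)$, with $\theta=\frac{28}3,10,12$.
* **$\mathrm{II}^*$**, with $A\sim u^3+t^5$. To the same four add $(5,3),(8,5),(7,4)$ and one curve over a point of $(5,3)$, with $\theta=\frac{28}3,\frac{48}5,10,\frac{32}3$.

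There remains the *non-simple* case, in which $(a,b)$ vanish to orders at least $(4,6)$. Minimality then gives $\delta\le11$.

The condition $\delta q\ge4k$ forces $p\le2q$. For $p<2q$ we have $v(A)=3p$, and for $(2,1)$ we have $v(A)\ge6$. The toric solutions of (4) are therefore the coprime pairs with
$$2q-2\le p\le\tfrac14(\delta-4)q+1. \tag{5}$$

There are no others. Blowing up a non-toric point of $(p,q)$ raises $k$ by one. For $p<2q$ it leaves $v(A)=3p<2(p+q)$, and on $(2,1)$ it gives $\theta=12$. For $\delta=11$, (5) has the fourteen solutions
$$\begin{gathered}(1,1),\ (4,3),\ (3,2),\ (8,5),\ (5,3),\ (12,7),\ (7,4),\\ (16,9),\ (9,5),\ (20,11),\ (11,6),\ (13,7),\ (15,8),\ (2,1).\end{gathered} \tag{6}$$

In every case $\tau=0$ for $\delta\le3$. For $\mathrm I_n$ we have $\tau=\min(\lfloor\delta/4\rfloor,\lfloor n/2\rfloor)$. For the other types $\tau=1$ when $4\le\delta\le7$. For $\mathrm I_n^*$ with $\delta\ge8$ we have $\tau=2\min(\lfloor\delta/4\rfloor,\lfloor n/2\rfloor+2)$. The rest is given in table 1.

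| type | $\delta=8,9$ | $\delta=10$ | $\delta=11$ | $\delta\ge12$ |
|---|---|---|---|---|
| $\mathrm{IV}^*$ | 4 | 4 | 4 | 4 |
| $\mathrm{III}^*$ | 4 | 6 | 6 | 7 |
| $\mathrm{II}^*$ | 4 | 7 | 8 | 8 |
| non-simple | 4 | 7 | 14 | not a vacuum |

*Table 1: The number $\tau$ in family* (I).

The hidden obstructer of [1] is $\mathrm I_2$ with $\delta=4$, and the coalesced pair of obstructers is $\mathrm I_0^*$ with $\delta=8$. The ADE cases go back to [3, 4], and non-geometric chains of this kind appear in [6]. We derived the list again because we need to know that it is exhaustive.

### 5.2 The second family

Let $i\le j$ be the orders of $e_1$ and $e_2$ at $t=0$, taken in increasing order. Put
$$\gamma=\operatorname{ord}\beta,\qquad \nu=\operatorname{ord}(\beta^2-4e),\qquad M=\min\big(i,\lfloor(i+j)/3\rfloor\big).$$
Minimality says that $\gamma\le1$ or $i\le3$. Note that $\operatorname{ord}e\ge i$, with equality if $i<j$.

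Since $B^2-4AC=e^2c^2$, the conditions (4) are equivalent to those of section 5.1 with $\delta=\operatorname{ord}(ec)$, together with
$$2(i+j)\,v(t)+v(m)\ge6k. \tag{7}$$
We will also use $v(m)\le k+1-v(t)$, which is proved in the appendix. There are five cases.

(a) *$i=0$.* If $j=0$, then (7) fails because $v(m)\le k$. Otherwise $\delta=j$, the type is $\mathrm I_\nu$, and (7) follows from $\delta\ge\theta$.

(b) *$i\ge1$ and $\gamma=0$.* The type is $\mathrm I_{2\operatorname{ord}e}$, and $m$ is a unit at the singular point. The curve $(l,1)$ needs $l\le\operatorname{ord}e$ and $3l\le i+j$. These imply $\delta\ge4l$, so $\tau=M$.

(c) *$i\ge3$ and $\gamma=1$.* The type is $\mathrm I^*_{2\operatorname{ord}e-4}$. The curve at the simple branch passes, since $i+j\ge6$. The other curves have $v(m)=v(t)$ and $k=l\,v(t)$, so (7) again reads $3l\le i+j$. Thus $\tau=2M$.

(d) *The remaining cases with $i<j$.* For $i=1,2,3$ the types are III, $\mathrm I^*_{\nu-2}$ and $\mathrm{III}^*$, and $\delta=2i+j$. All the listed curves have $v(m)\ge v(t)$. So (7) follows from $\delta\ge\theta$ whenever $2(i+j)+1\ge\frac32(2i+j)$, that is, $j\ge2i-2$. This holds, and $\tau$ is as in section 5.1.

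(e) *The remaining cases with $i=j$.* Here (7) implies
$$(4i-1)\,v(t)+1\ge5k. \tag{8}$$

For $i=1$, the first blow-up violates (8).

For $i=2$, the first blow-up passes (4). A second one either has $(k,v(t))=(2,1)$ and violates (8), or is the curve $(1,2)$ and has $v(A)<2k$.

For $i=3$, the four curves with $\theta\le8$ pass. If $\operatorname{ord}e=3$, then $\delta=9$ excludes the rest. If $\operatorname{ord}e>3$, the only next candidates with $v(A)\ge2k$ are $(5,3)$ and curves over points of $(2,1)$. They have $(k,v(t))=(7,3)$ and $(3,1)$, and both violate (8).

| orders | $\tau$ |
|---|---|
| $i=0$ | $\min(\lfloor j/4\rfloor,\lfloor\nu/2\rfloor)$ |
| $i=1$, or $i\ge2$ and $\gamma=0$ | $M$ |
| $i=2$, $\gamma\ge1$ | $1$ if $j\le3$; $\ 2+2\min(\lfloor j/4\rfloor,\lfloor\nu/2\rfloor)$ if $j\ge4$ |
| $i\ge3$, $\gamma=1$ | $2M$ |
| $i=3$, $\gamma\ge2$ | $4$ if $j=3$; $\ 6$ if $j=4,5$; $\ 7$ if $j\ge6$ |

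*Table 2: The number $\tau$ in family* (II).

For example, two simple instantons must join a central instanton to produce a tensor. The total instanton number is then four, as in [1].

In both families $\tau$ is finite, and it vanishes away from the zeros of $d$ or $c$. This completes the classification of section 3.

### 5.3 The number of tensors

In family (I) we have $\sum\delta=24$. Call a fibre *large* if it has $\delta\ge10$ and belongs to one of the last three rows of table 1. There are at most two large fibres, and every other fibre has $\tau\le\delta/2$.

Call a fibre *extreme* if it is non-simple with $\delta=11$. A large fibre which is not extreme has $\tau\le8$ and $\tau\le\frac12(\delta+5)$.

* Suppose no fibre is extreme. With at most one large fibre, $\sum\tau\le14$. With two, the other zeros of $d$ can contribute only if both have $\delta=10$, and then $\sum\tau\le7+7+1$. In all cases $\sum\tau\le16$.
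* Suppose one fibre is extreme. The other 13 zeros give at most 6 without a second large fibre, and at most 8 with one. So $\sum\tau\le22$.
* Suppose two fibres are extreme. The other two zeros give nothing, so $\sum\tau=28$.

Every value up to 22 occurs. Take $A=(u-\phi)^2(u+2\phi)$, where the quartic $\phi$ has one double zero and two simple zeros. The double zero supplies 0, 7 or 14 tensors, with $\delta=0$, 10 or 11. From the 13 or more zeros of $d$ that remain, the $\mathrm I_\infty$ and $\mathrm I^*_\infty$ fibres supply any number from 0 to 6. This gives $\sum\tau=0,\dots,20$.

For 21 and 22, take $a=t^4$ and $b=t^6+t^7$. Put $\delta=11$ at $t=0$, and $\delta=10$ or 11 at the $\mathrm{II}^*$ fibre at infinity.

In family (II) we have $\sum(i+j)=16$. Table 2 gives $\tau\le\frac23(i+j)$, except in the last row with $j\ge4$, where the excess is at most $\frac43$. With at most one such fibre, $\sum\tau\le\frac{32}3+\frac43=12$.

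There cannot be three such fibres. If there are two, both have $j\le5$, because $e_1$ and $e_2$ have only eight zeros each. They give $6+6$, and the other fibres have $i+j\le2$ and give nothing. This case is realized by
$$\beta=t^2,\qquad e_1=t^3(1+t),\qquad e_2=t^4(1-t).$$

*The possible values of $n_T$ are exactly $1,\dots,23$ and $29$. Family* (II) *has $n_T\le13$, and this is attained. Any vacuum with $n_T>17$ has an extreme fibre, so its surface $y^2=A$ is not a K3 orbifold.*

Placing the two extreme fibres at $0$ and $\infty$, we see that the vacua with $n_T=29$ are precisely
$$y^2=x^3+(u^3+a_0t^4u+b_0t^6)\,x^2+t^{11}(d_0+d_1t+d_2t^2)\,x,\qquad d_0d_2\ne0.$$
After the blow-ups, $A$ and $B$ generically vanish along $(p,q)$ to orders $p-2q+2$ and $7q-4p+4$. The original fibre, followed by the curves (6), then carries the chain
$$\begin{gathered}\mathfrak{sp}(11),\ \mathfrak{so}(28),\ \mathfrak{sp}(9),\ \mathfrak{so}(24),\ \mathfrak{sp}(7),\ \mathfrak{so}(20),\ \mathfrak{sp}(5),\ \mathfrak{so}(16),\\ \mathfrak{sp}(3),\ \mathfrak{so}(12),\ \mathfrak{sp}(1),\ \mathfrak{so}(7),\ \mathfrak{su}(2),\ 0,\ \mathfrak e_7 .\end{gathered}$$

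The gauge algebra consists of $\mathfrak{so}(32)$, two such chains and two copies of $\mathfrak{sp}(1)$. Thus $n_V=4092$. Half-bifundamentals at the intersections, using the spinor of $\mathfrak{so}(7)$, give 3520 hypermultiplets, and there are four singlets. Indeed $3524-4092=273-29\cdot29$.

## 6 Beyond $\mathfrak{so}(32)$

By section 3, $N>32$ occurs only in family (II) with $e_1=e_2=h$. The coefficient of $u^5$ in (3) is then $-4\beta h^6$. If $\beta$ also vanishes identically, (3) becomes
$$h^7(4u^4+13hu^2+32h^2).$$
Setting $h=1$ recovers the K3 surface of [12, 13]. The degree in $u$ cannot drop further, so $N\le36$. The square criterion gives four cases.

| condition | fibre on $\Sigma$ | $N$ |
|---|---|---|
| $\beta$ is not a square | $\mathrm I^*_{13}$ | 33 |
| $\beta$ is a nonzero square | $\mathrm I^*_{13}$ | 34 |
| $\beta=0$, and $h$ is not a square | $\mathrm I^*_{14}$ | 35 |
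| $\beta=0$, and $h$ is a square | $\mathrm I^*_{14}$ | 36 |

Consider first $N\le35$ with very general coefficients. The eight zeros of $h$ have $i=j=1$, so $n_T=1$ by table 2.

Each zero of $h$ is a line of $\mathrm I_6$ fibres, or of $\mathrm I_7$ fibres if $N=35$. On this line $A=u^2(u+\beta)$ is not a square, so the algebra is $\mathfrak{sp}(3)$. The rest of the discriminant is reduced. The very general K3 fibre has Picard number 19 for $\mathrm I^*_{13}$ and 20 for $\mathrm I^*_{14}$, so there are no abelian factors.

The representations of $\mathfrak{sp}(3)$ on a smooth rational curve are the $\mathbf6$, the two-index $\mathbf{14}$ and the three-index $\mathbf{14}'$. On a curve of self-intersection zero, the anomaly equations give their multiplicities as
$$x_{\mathbf6}=16+3x_{\mathbf{14}'},\qquad x_{\mathbf{14}}=1-2x_{\mathbf{14}'};$$
compare [18]. The intersection with $\Sigma$ already supplies $N/2>16$ fundamentals, which forces $x_{\mathbf{14}'}=\frac12$. For $N=33,34,35$ the spectrum is

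1. a gauge algebra $\mathfrak{so}(N)\oplus\mathfrak{sp}(3)^{\oplus8}$;
2. one tensor multiplet;
3. hypermultiplets $\frac12(\mathbf N,\mathbf6)+\frac12\,\mathbf{14}'+\frac{35-N}2\,\mathbf6$ for each $\mathfrak{sp}(3)$, a further $N-32$ copies of $\mathbf N$, and $11$, $9$ or $6$ singlets respectively.

The singlets are counted from the coefficients as in section 4, which gives an independent check. The values of $n_H-n_V$ are $940-696$, $973-729$ and $1007-763$, all equal to 244.

For $N=36$ write $h=\phi^2$. Minimality forces the quartic $\phi$ to have four simple zeros. Each has $i=j=2$ and $\tau=1$, so $n_T=5$.

Each of these four lines carries non-split $\mathrm I_{14}$ fibres. Each exceptional curve carries $\mathrm I_0^*$ fibres, and the associated cubic is that of (II) with $\beta=0$ and $e_1=e_2=1$. We showed in section 3 that this has no root. So *$N=36$ occurs in a single one-parameter family, with $n_T=5$ and gauge algebra*
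$$\mathfrak{so}(36)\oplus\mathfrak{sp}(7)^{\oplus4}\oplus\mathfrak g_2^{\oplus4}.$$
The hypermultiplets are four copies of $\frac12(\mathbf{36},\mathbf{14},\mathbf1)+\frac12(\mathbf1,\mathbf{14},\mathbf7)+\frac12(\mathbf1,\mathbf{14},\mathbf1)$ and two singlets. This gives $1234-1106=273-29\cdot5$.

Finally, take any F-theory vacuum with $n_T\le1$ in which some curve $\Sigma$ carries $\mathfrak{so}(N)$, $N\ge32$. The base is $\mathbb P^2$ or a Hirzebruch surface, and $-12K-18\Sigma$ is effective. So $\Sigma$ is a line, a conic, a fibre or a section, and in each case it is smooth and rational. Equation (1) gives $\Sigma^2=-4$. Hence $\Sigma$ is the negative section of $\mathbf F_4$, and our classification applies.

*The largest orthogonal gauge factor in any F-theory vacuum with at most one tensor multiplet is $\mathfrak{so}(35)$.*

## Appendix

We prove the criterion (4), using the notation of section 5.

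**First step: $E$ appears if and only if $v(f)\ge4k$ and $v(g)\ge6k$.** On any blow-up the Weierstrass coefficients are $f/J^4$ and $g/J^6$, where $J$ is the Jacobian. They must be regular, which proves necessity.

For sufficiency, suppose $E$ has not yet appeared. Let $f',g'$ be the current coefficients, and let $P_1,P_2,\dots$ be the points that must be blown up to reach $E$. Let $n_s$ be the value of $v$ on the maximal ideal of $P_s$.

The Jacobian of these further blow-ups has order $k'=\sum n_s$ along $E$, and the hypothesis reads $v(f')\ge4k'$. Now $v(f')=\sum\mu_sn_s$, where $\mu_s$ is the multiplicity at $P_s$ of the proper transform of $f'=0$. Since $\mu_s\le\mu_1$, we get $\mu_1\ge4$. The same argument gives multiplicity at least 6 for $g'$. So $P_1$ is non-minimal and is blown up, and we conclude by induction.

Applied to $A$, with 2 in place of 4, this argument also identifies the curves with $v(A)\ge2k$ as those of the canonical resolution.

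**Second step: a bound on derivatives.** Put $r=k+1-v(t)$. For any nonzero function $G$, the form $d\log t\wedge d\log G$ has at most a simple pole along $E$. Therefore
$$v(\partial_uG)\ge v(G)-r. \tag{9}$$
Taking $G=m$ gives $v(m)\le r$, as used in section 5.2.

**Third step: from $(f,g)$ to $(A,B,C)$.** We have
$$B=\tfrac13A^2+f,\qquad C=\tfrac1{27}A^3+\tfrac13Af+g.$$
So (4) implies the inequalities of the first step. Conversely, those inequalities imply (4) provided that $v(A)\ge2k$.

Suppose instead that they hold and that $\epsilon=2k-v(A)\ge1$. Write $G\approx H$ when $v(G/H-1)\ge2\epsilon$. Then $B\approx A^2/3$ and $C\approx A^3/27$. In particular $C\ne0$, so we are in family (II), and
$$e^2c^2=B^2-4AC\approx-A^4/27.$$
By (2) we get $(2um+e)^2\approx-3e^2$. Hence $um\approx\omega e$, where $\omega$ is a primitive cube root of unity. Comparing $C^4$ with $(ec)^6$ then gives
$$m^4\approx-\frac{e^6}{27c^2},\qquad u^4\approx-\frac{27\,\omega c^2}{e^2}. \tag{10}$$

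Thus for $G=u$ and for $G=m$ we have $G^4=H(t)(1+\eta)$ with $v(\eta)\ge2\epsilon$. Logarithmic differentiation gives $4/G=\partial_u\eta/(1+\eta)$. By (9), both $v(u)$ and $v(m)$ are at most $r-2\epsilon$.

Let $\lambda$ be the smaller of the two. Since $um+e\approx(1+\omega)e$ and $v(e)=v(um)$, we have
$$2k-\epsilon=v(A)=2v(u)+v(m)\le2(r-2\epsilon)+\lambda.$$
It follows that $\lambda\ge2v(t)+3\epsilon-2>2v(t)$.

Then $\beta=m-u$ has $v(\beta)>2v(t)$, and $v(e)=v(um)>4v(t)$. By (10), $v(c)=v(e)+2v(u)>8v(t)$. As $e_1$ and $e_2$ are the roots of $X^2-eX-c$, both vanish to order at least four. This contradicts minimality, and (4) is proved.
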